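\documentclass[11pt,reqno]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,booktabs,natbib,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\title{A Square-Root Law for Time-constrained College Admissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent work shows that a deadline can prevent a dynamic admissions procedure from reaching a stable outcome. We ask how short the deadline can be when the clearinghouse is free to design its feedback. Call an outcome $\eps$-stable if it is stable after capacities are adjusted by at most $\eps n$ seats in total, where $n$ is the number of students. With $m$ colleges, the number of rounds needed to guarantee $\eps$-stability is $\sqrt m$, up to logarithmic factors. The lower bound covers every feedback rule, every format of short messages and every strategy profile, and it holds under a common priority order. The upper bound holds for arbitrary priorities and capacities. It is attained by a mechanism in which students only name their favorite college from a personalized menu. Feedback in the form of public cutoffs requires a number of rounds linear in $m$. The lower bound also answers a question of Nisan (2021) on deterministic protocols for bipartite matching.
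\end{abstract}

\section{Introduction}\label{intro}

Market design has given admissions systems a clear target, stability, and a way to reach it, the deferred acceptance mechanism (DA) of \citet{GS}. DA asks each student for a complete ranking. Several systems instead ask for one application at a time and let students react to feedback. There is experimental evidence that students handle this format better \citep{BH20}.

The format has a cost: it takes time. \citet{CPZ} study this cost in the time-constrained dynamic mechanism (TCDM), a model of the procedure used in Inner Mongolia. Students apply, observe cutoffs and revise, and the process stops after $T$ rounds. A binding deadline leaves rejection chains unfinished. When students have the same preferences, only one college is filled per round. The authors close by suggesting that more targeted feedback might speed up the process.

We determine how much any feedback can help. There are $n$ students and $m$ colleges. Priorities and capacities are public, and preferences are private. In each round every student sends a short message, such as the name of a college, and the clearinghouse responds as it wishes. We look for the shortest deadline that guarantees an $\eps$-stable outcome: a matching that is exactly stable once at most $\eps n$ seats have been added or closed. Table \ref{tab:results} summarizes the answer.

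\begin{table}[htp]
\centering\small
\caption{Rounds needed to guarantee $\eps$-stability}\label{tab:results}
\begin{tabular}{lll}
\toprule
Feedback & Necessary & Sufficient\\
\midrule
Public cutoffs & $(1-\eps)m-1$ (Proposition \ref{prop:cutoff}) & $m$ (TCDM)\\
Personalized menus & $\widetilde\Omega(\sqrt m)$ (Theorem \ref{thm:lower}) & $\widetilde O(\sqrt m)$ (Theorem \ref{thm:upper})\\
Unrestricted & $\widetilde\Omega(\sqrt m)$ (Theorem \ref{thm:lower}) & $\widetilde O(\sqrt m)$ (Theorem \ref{thm:upper})\\
\bottomrule
\end{tabular}

\smallskip
\begin{minipage}{0.9\textwidth}\footnotesize
\textit{Notes:} $\eps\in(0,1)$ is fixed, messages have polylogarithmic length, and tildes hide powers of $\log(nm)$. The first row and the lower bounds refer to a common priority order. Theorem \ref{thm:upper} allows arbitrary priorities and capacities.
\end{minipage}
\end{table}

Our first result is that no mechanism can guarantee $\eps$-stability in much fewer than $\sqrt m$ rounds. The clearinghouse may send any feedback, and students may encode anything they know in their messages. The obstacle is congestion. Whatever the mechanism asks, there is a preference profile at which the answers concentrate on a few colleges, while each student has other favorites that remain unknown.

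Second, we construct a mechanism that matches this bound. In every round it shows each student a menu, and she names her favorite. The mechanism runs a binary search on all cutoffs at once. This is possible because the median of many rough solutions splits the range of cutoffs into two halves, each of which contains a nearly market-clearing vector. Personalization is necessary for the gain: among mechanisms that only announce cutoffs, TCDM is already optimal up to a factor close to $1/(1-\eps)$.

The scope of these results is as follows. They concern guarantees, so they do not constrain randomized mechanisms that are allowed to fail. The lower bound applies to exact stability, but the matching upper bound needs $\eps>0$. Like the analysis of a binding deadline in \citet{CPZ}, the upper bound assumes straightforward behavior and is not an equilibrium result.

\paragraph{Related Literature.}
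We build on \citet{CPZ} and on the iterative mechanisms of \citet{BH22,BH24}, in which students choose repeatedly from menus. Those papers study convergence, incentives and the effect of stopping early. We optimize the deadline over all mechanisms. Our notion of approximation combines the market-clearing view of cutoffs in \citet{AL} with capacity adjustments as in \citet{NV}.

The closest results concern bipartite matching without priorities, where each bidder privately knows her acceptable items. \citet{DNO} find a nearly maximum matching in logarithmically many rounds using randomization. \citet{ANRW} and \citet{BO} prove lower bounds for arbitrary messages, the stronger of which is nearly logarithmic. \citet{Nisan} proves a polynomial lower bound for deterministic algorithms that use demand queries, which return the first acceptable item in a given order. \citet{MMS} show that, with $n$ such queries per round, $\widetilde\Theta(\sqrt n)$ rounds are necessary and sufficient for a constant-factor approximation, and that this many rounds yield a maximal matching. We go beyond their result in both directions. Our lower bound holds for arbitrary messages, an extension that Nisan posed as a challenge; it answers his Open Problem 3 in the negative. Our upper bound delivers approximate stability, with ranked preferences, priorities and capacities.

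A second literature measures the communication that stability requires when both sides hold private information \citep{Segal,GNOR,ABKS}. Distributed algorithms find matchings with few blocking pairs in few rounds \citep{FKPS,OR,CC}. In that model an agent may send a separate message to every potential partner in each round, so the congestion we study does not arise. Example \ref{ex:pairs} shows that having few blocking pairs does not imply approximate market clearing.

Finally, several of our tools are borrowed. The lower bound uses Nisan's idea of sacrificing a small set of items in each round. We combine it with the density-restoring partition of \citet{GPW} and the spread lemma \citep{ALWZ,FKNP}, which was applied to communication complexity by \citet{LMMPZ}. The mechanism uses the reweighting method of \citet{Clarkson}, applied to matching by \citet{Assadi}, and offers made by priority quantile as in \citet{OR}. Our median lemma is a robust relative of the median stable matchings of \citet{TS} and of the rural hospital theorem \citep{Roth}.

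Section \ref{sec:model} sets up the model and treats cutoff feedback. Section \ref{sec:main} contains the main results, and Section \ref{sec:conclusion} concludes. Proofs are in the appendix.

\section{The model}\label{sec:model}

There is a set $I$ of $n$ students and a set $C$ of $m$ colleges. Student $i$ has a strict preference $\succ_i$ over $C\cup\{\emptyset\}$, where $\emptyset$ is the outside option. College $c$ has capacity $q_c\geq1$ and a strict priority order, in which student $i$ has rank $r_c(i)\in\{1,\dots,n\}$. Rank 1 is the highest priority. Capacities and priorities are public. Logarithms are in base 2.

An \textbf{assignment} is a function $\mu:I\to C\cup\{\emptyset\}$, and $|\mu^{-1}(c)|$ is the \textbf{enrollment} of $c$. An \textbf{outcome} is a pair $(\mu,q')$, where $q'$ is a vector of nonnegative integer capacities and no enrollment exceeds $q'_c$. A pair $(i,c)$ \textbf{blocks} the outcome if $c\succ_i\mu(i)$ and $c$ either has fewer than $q'_c$ students or has a student of lower priority than $i$.

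\begin{definition}
An outcome $(\mu,q')$ is \textbf{$\eps$-stable} if $\mu(i)\succeq_i\emptyset$ for every $i$, no pair blocks it, and $\sum_c|q'_c-q_c|\leq\eps n$.
\end{definition}

The case $\eps=0$ is stability. Our lower bounds hold in the \textbf{benchmark market}, where every college has $q$ seats, $n=qm$, priorities are common, and every student prefers every college to $\emptyset$.

We express cutoffs as ranks. Given $a\in\{0,\dots,n\}^C$, college $c$ is \textbf{attainable} for $i$ if $r_c(i)\leq a_c$. Thus a larger $a_c$ is more lenient. The outside option is always attainable.

\subsection{Mechanisms}

\paragraph{Dynamic mechanisms.}
A dynamic mechanism has $T\geq1$ rounds and a message length $b\geq1$. In each round, students simultaneously send one of at most $2^b$ messages. Before each round, the clearinghouse may give each student any feedback based on earlier messages. The outcome is a function of all messages sent.

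\paragraph{Menu mechanisms.}
In a menu mechanism, the feedback to each student is a set of colleges, her menu. Her message is a college from the menu or $\emptyset$, so $b=\lceil\log(m+1)\rceil$ suffices. Menus can elicit a complete ranking in $m$ rounds.

\paragraph{Cutoff mechanisms.}
A cutoff mechanism is a menu mechanism that announces a vector $a$ in each round. Each student's menu consists of the colleges attainable for her at $a$. The vector need not come from a tentative matching.

\subsection{Application behavior}

A strategy selects a message as a function of the student's own preferences and the feedback she has received. A mechanism \textbf{guarantees $\eps$-stability} under a strategy profile if its outcome is $\eps$-stable at every preference profile.

\begin{definition}(Straightforward strategy)
In each round of a menu mechanism, the student names her favorite among the colleges in her menu and $\emptyset$.
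\end{definition}

Under straightforward behavior, TCDM is a cutoff mechanism. Its cutoffs only become stricter, so a tentatively assigned student is at her favorite attainable college. We assume straightforward behavior in Proposition \ref{prop:cutoff} and Theorem \ref{thm:upper}. Theorem \ref{thm:lower} holds for every strategy profile, including equilibrium ones.

\begin{remark}
Randomization does not help if the guarantee must hold with probability one. There are finitely many preference profiles, so some realization of the random choices would succeed at all of them.
\end{remark}

\subsection{How long does cutoff feedback take?}

In the benchmark market, TCDM reaches the stable matching in $m$ rounds \citep[Lemma 3]{CPZ}. Choosing the announced cutoffs more cleverly achieves little.

\begin{proposition}\label{prop:cutoff}
Suppose that a cutoff mechanism guarantees $\eps$-stability in the benchmark market under straightforward behavior. Then $T\geq(1-\eps)m-1$.
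\end{proposition}

The reason is that cutoffs create nested menus. The most lenient college appears in every nonempty menu. If it happens to be everyone's favorite, the round reveals nothing about the others.

\section{The shortest deadline}\label{sec:main}

We now allow arbitrary feedback.

\begin{theorem}\label{thm:lower}
For every $\eps\in[0,1)$ there is $c_\eps>0$ with the following property. If a dynamic mechanism guarantees $\eps$-stability under some strategy profile in a benchmark market with $m\geq2$, then
\[
T\geq c_\eps\sqrt{\frac{m}{b\,\log m\,\log n}}.
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$ and all priorities and capacities, there is a deterministic menu mechanism with
\[
T=O\bigl(\sqrt m\;\eps^{-5/2}\log^{11/2}(2nm)\bigr)
\]
that guarantees $\eps$-stability under straightforward behavior. Its enrollments differ from those under DA by at most $\eps n$ in total, and it runs in polynomial time.
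\end{theorem}

Thus, for fixed $\eps\in(0,1)$, polynomially many students and messages of polylogarithmic length, the shortest deadline is $\sqrt m$ up to logarithmic factors. Richer messages do not improve on menus by more than such factors, and college-specific priorities are no harder than a common order.

The exponent reflects a trade-off that is also present in \citet{MMS}. With menus of size $s$, a student needs $m/s$ rounds to see every college. However, all answers in a round may fall on about $m/s$ colleges, so it can take $s$ rounds for every college to be named. The two delays balance at $s=\sqrt m$.

\subsection{A lower bound for every feedback rule}

The argument just given is specific to menus. A general message could be a checksum of the student's entire ranking, and it need not concern any particular college. The next lemma shows that such messages do not avoid congestion. We let each student's private information be a list $x\in C^k$ of favorite colleges, with repetitions allowed.

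\begin{lemma}\label{lem:adversary}
Fix a dynamic mechanism, a strategy profile and $\rho\in(1,2]$. Let $k=\lfloor T(b+1)/\log\rho\rfloor+1$. There are nonempty sets $F_i\subseteq C^k$ and a set $D\subseteq C$ of size at most
\[
\Delta=K_1\,Tk\,\log k\,\log(4n),
\]
where $K_1\geq1$ is an absolute constant, such that:
\begin{enumerate}
\item All profiles in $\prod_iF_i$ generate the same messages.
\item For every student $i$, every option $o\in(C\cup\{\emptyset\})\setminus D$ and every $Z\subseteq C$ with $2k+\rho|Z|<m$, some list in $F_i$ omits $o$ and contains a college outside $Z$.
\end{enumerate}
\end{lemma}

In words, after $T$ rounds the clearinghouse may have located favorites only within a set of about $T^2b$ colleges. Each message fixes a few entries of the sender's list. The spread lemma lets us choose the messages of all students so that these entries fall in the same small set.

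The lemma also applies without priorities.

\begin{corollary}\label{cor:matching}
Suppose that each of $n\geq2$ bidders privately knows her neighbors among $4n$ items. Consider a deterministic $T$-round protocol with $b$-bit messages that outputs a set of disjoint bidder--item pairs. There is a graph in which all bidders can be matched, but only $O(T^2b\log^2n)$ of the output pairs are edges. Consequently, finding a perfect matching in a balanced bipartite graph with $n$ bidders, whenever one exists, takes $\Omega(\sqrt{n/b}/\log n)$ rounds.
\end{corollary}

For constant-factor approximation, this is an exponential gap from the randomized protocol of \citet{DNO}.

\subsection{A mechanism that attains the bound}

A \textbf{box} $B=[\ell,h]$ is the set of cutoff vectors $a$ with $\ell\leq a\leq h$. Its \textbf{open pairs} are those whose attainability it leaves undecided:
\[
E(B)=\{(i,c):\ell_c<r_c(i)\leq h_c\}.
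\]
A \textbf{trial} in $B$ consists of a vector $a\in B$ and an assignment $\mu$. Each $\mu(i)$ must be attainable at $a$ and weakly preferred to $\emptyset$, and the enrollments $z$ must satisfy
\begin{equation}\label{eq:clear}
z_c>q_c\ \Rightarrow\ a_c=\ell_c,\qquad z_c<q_c\ \Rightarrow\ a_c=h_c.
\end{equation}
A pair $(i,c)$ is \textbf{violated} if $c$ is attainable for $i$ at $a$ and $c\succ_i\mu(i)$. A trial with no violated pair is an \textbf{equilibrium} of $B$. The \textbf{error} of an equilibrium with enrollments $y$ is
\[
\sum_c(y_c-q_c)^++\sum_{c:\,h_c<n}(q_c-y_c)^+.
\]

Every box has an equilibrium. Start at $a=\ell$, and keep each student at her favorite attainable option. While some college is below capacity and has $a_c<h_c$, raise $a_c$ by one. This adds at most one student to $c$ and none to other colleges, so \eqref{eq:clear} holds at the end.

Finding an equilibrium in this way is slow. The mechanism settles for trials whose violations have small weight.

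\begin{lemma}\label{lem:trial}
Let $\eta\in[1/m,1]$, and give the open pairs of a box positive weights with total $W>0$. In $O(\sqrt m\,\eta^{-3/2}\log(2m))$ rounds, a menu mechanism finds a trial and a set $L$ of open pairs that contains every violated pair and has weight at most $4\eta W$.
\end{lemma}

The procedure resembles college-proposing DA. Each open pair is offered at most once, and menus are arranged so that no college collects too many competing answers. A student who names a college but does not get a seat stays on its waiting list.

One such trial is not enough.

\begin{example}[\textbf{Few blocking pairs}]\label{ex:pairs}
Take the benchmark market with $q=1$ and $m$ even, where all students rank $c_1\succ c_2\succ\dots\succ c_m$. For each $j$, assign the student of rank $2j-1$ to $c_{2j}$ and the student of rank $2j$ to $c_{2j-1}$. Only $m/2$ of the $m^2$ pairs block. Yet at the resulting cutoffs both of these students demand $c_{2j-1}$, and nobody demands $c_{2j}$. The market is $m$ seats away from clearing. $\square$
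\end{example}

What suffices is a collection of trials in which no pair is violated often.

\begin{lemma}[Median lemma]\label{lem:median}
Take $K$ trials in $B=[\ell,h]$ such that each pair is violated in at most $\beta K$ of them. Let $g$ be a coordinatewise median of their cutoff vectors, and let $B'$ be either $[\ell,g]$ or $[g,h]$. Take any equilibria of $B$ and $B'$, with enrollments $y$ and $y'$. Then $\|y'-y\|_1\leq12\beta n$, and the error of the second exceeds that of the first by at most $16\beta n$.
\end{lemma}

The mechanism therefore need not decide which half contains the stable cutoffs. It can keep the smaller one.

\paragraph{The median cutoff mechanism.}
Let $S=\lfloor\log(nm)\rfloor+1$, $\eta=\eps/(112S)$ and $K=\lceil S/\eta\rceil$. If $\eta<1/m$, elicit complete rankings and run DA. Otherwise, start with the box of all cutoff vectors, and repeat the following steps until the box is a single vector.
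\begin{itemize}
\item Step 1: Give each open pair weight one. Run $K$ trials as in Lemma \ref{lem:trial}. After each trial, double the weights of the pairs in $L$.
\item Step 2: Let $g$ be a coordinatewise median of the $K$ cutoff vectors. Keep whichever of $[\ell,g]$ and $[g,h]$ has fewer open pairs.
\end{itemize}
In a last round, announce the remaining vector $a$ and assign each student her favorite attainable option. Set $q'_c$ equal to the enrollment of $c$ if $a_c<n$ or if the enrollment exceeds $q_c$. Otherwise, set $q'_c=q_c$.

\subsection{Feasibility, eligibility and the DA outcome}

If seats cannot be added, each oversubscribed college can turn away its lowest-priority excess students. At most $\eps n$ students are affected. The result is feasible, and it is stable once these students and the closed seats are removed from the market. Theorem \ref{thm:lower} also holds for this notion: in its proof, choose student $i$ among those who are not removed.

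College-specific eligibility requires no new argument. The clearinghouse deletes from each menu the colleges for which the student is ineligible, which amounts to treating them as unacceptable.

With college-specific priorities, the DA outcome itself cannot be reached quickly. The following construction is in the spirit of \citet{GT}. For $j\leq m/2$, take two unit-capacity colleges $c_j,c'_j$ and two students $u_j,v_j$ who accept only these colleges. Student $u_j$ prefers $c_j$, and $v_j$ prefers $c'_j$. Add one more student $i_0$. College $c_j$ ranks $v_j$ above $i_0$ above $u_j$, and $c'_j$ ranks $u_j$ above $v_j$. Suppose that $i_0$ accepts exactly the colleges in $X\subseteq\{c_1,\dots,c_{m/2}\}$. Then DA assigns $u_j$ to $c'_j$ if and only if $c_j\in X$. The messages of $i_0$ must therefore reveal $X$, so $Tb\geq m/2$.

\section{Conclusions}\label{sec:conclusion}

Targeted feedback shortens the deadline of a dynamic admissions procedure from about $m$ rounds to about $\sqrt m$ rounds. No further polynomial improvement is possible for a clearinghouse that must guarantee approximate stability. Students need not do anything more demanding than choose from a menu, but the menus must be personalized.

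The mechanism establishes the optimal rate, and its constants are far too large for existing markets. Three questions remain open. For exact stability under a common priority order, the shortest deadline lies between $\widetilde\Omega(\sqrt m)$ and $m$. We do not know whether the square-root rate can be attained with straightforward behavior as an equilibrium. Finally, the gap between deterministic and randomized protocols for bipartite matching suggests that random menus may allow much shorter deadlines if a small probability of failure is acceptable.

\appendix
\section*{Appendix}

\section{Omitted proofs: lower bounds}

\paragraph{Proof of Proposition \ref{prop:cutoff}.}
\begin{proof}
Assume $T<m$. We give all students the same ranking and build it from the top. When the cutoffs $a$ of Round $t$ are announced, place in position $t$ a college with the largest $a_c$ among those not yet placed. A student who can attain any unplaced college can attain this one. Hence the answers in Round $t$ depend only on the first $t$ positions.

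Let $R$ be the set of $m-T$ colleges that are never placed. The outcome $(\mu,q')$ does not depend on their order. If every student is assigned to a placed college, then at least $(m-T)q$ seats were added.

Otherwise, let $i$ be the highest-priority student who is not assigned to a placed college. Take $c\in R$ with $c\neq\mu(i)$, and order $R$ so that $c$ comes first. Then $c\succ_i\mu(i)$, and every student at $c$ has lower priority than $i$. Since $(i,c)$ does not block, $q'_c=0$. Thus at least $(m-T-1)q$ seats were closed.

In both cases $(m-T-1)q\leq\eps qm$.
\end{proof}

We use the following form of \citet[Theorem 1.1]{FKNP}.

\medskip
\noindent\textbf{Spread lemma.} \textit{There is an absolute constant $K_0\geq1$ with the following property. Let $V$ be a random subset of a finite set $C$ that always has at most $k$ elements, where $k\geq2$. Suppose that $\mathbb P(U\subseteq V)\leq\kappa^{-|U|}$ for every $U\subseteq C$. Select each element of $C$ independently with probability $\min\{1,K_0\log k/\kappa\}$. Then, with probability at least $1/2$, the selected set contains a set in the support of $V$.}

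\paragraph{Proof of Lemma \ref{lem:adversary}.}
\begin{proof}
We fix the messages one round at a time. After Round $t$, we have a set $D$ of colleges and, for each student $i$, a set $F_i\subseteq C^k$ and a set $J_i\subseteq\{1,\dots,k\}$ of \textit{fixed} positions. The other positions are \textit{free}. We maintain four properties.
\begin{enumerate}
\item[(a)] All profiles in $\prod_iF_i$ generate the same messages in the first $t$ rounds.
\item[(b)] All lists in $F_i$ agree on $J_i$, and their entries there belong to $D$.
\item[(c)] $|F_i|\geq2^{-t(b+1)}\rho^{|J_i|}m^{k-|J_i|}$.
\item[(d)] If $x$ is uniform on $F_i$, then $\mathbb P(x_J=\alpha)\leq(\rho/m)^{|J|}$ for every set $J$ of free positions and every $\alpha\in C^J$.
\end{enumerate}
Initially, $F_i=C^k$ and $J_i=D=\emptyset$. By (b), $|F_i|\leq m^{k-|J_i|}$. Together with (c), this gives $|J_i|\leq t(b+1)/\log\rho<k$ for $t\leq T$. So a free position always remains.

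\medskip
\noindent\textit{Splitting $F_i$ into parts.}
Given the earlier messages, the message of student $i$ in Round $t+1$ is a function of her list. It divides $F_i$ into at most $2^b$ classes. We remove parts from each class as follows.

Let $R$ be what remains of the class, and continue as long as $|R|\geq2^{-(b+1)}|F_i|$. Choose an inclusion-maximal set $J$ of free positions for which some $\alpha$ satisfies
\[
|\{x\in R:x_J=\alpha\}|\geq(\rho/m)^{|J|}|R|.
\]
The empty set qualifies, so such a $J$ exists. Remove the part $P=\{x\in R:x_J=\alpha\}$, and let its fixed positions be $J_i\cup J$.

The displayed inequality shows that $P$ satisfies (c) for Round $t+1$. It also satisfies (d), since a violation of (d) on a set $J'$ would make $J\cup J'$ qualify, contrary to maximality.

Each class leaves fewer than $2^{-(b+1)}|F_i|$ lists behind. Hence the union $G_i$ of all parts contains at least half of $F_i$.

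\medskip
\noindent\textit{Choosing the parts.}
Let $x$ be uniform on $G_i$, and let $V(x)$ be the set of its entries in positions outside $J_i$. For a nonempty set $J$ of such positions, (d) gives
\[
\mathbb P(x_J=\alpha)\leq2(\rho/m)^{|J|}\leq(4/m)^{|J|}.
\]
The elements of a set $U$ can be placed in distinct positions in at most $k^{|U|}$ ways. Therefore $\mathbb P(U\subseteq V(x))\leq(4k/m)^{|U|}$, and the spread lemma applies with $\kappa=m/(4k)$.

Let $D'$ be the union of $N=\lceil\log(4n)\rceil$ independent copies of the random set in that lemma. With probability at least $1-n2^{-N}\geq3/4$, every student $i$ has a list $x^i\in G_i$ with $V(x^i)\subseteq D'$. By Markov's inequality, $|D'|\leq8K_0Nk\log k$ with probability at least $1/2$. Fix a set $D'$ with both properties.

Add $D'$ to $D$, and replace each $F_i$ by the part containing $x^i$. The newly fixed entries are entries of $x^i$ outside the old fixed positions, so they lie in $D'$. This proves (b). Each part lies within one message class, which proves (a).

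\medskip
\noindent\textit{Conclusion.}
After $T$ rounds, $|D|\leq8K_0TNk\log k$, and (a) gives Part 1. For Part 2, let $x$ be uniform on $F_i$, and let $j$ be a free position. An option $o\notin D$ can occur only in free positions, so it is listed with probability at most $2k/m$. Also, $\mathbb P(x_j\in Z)\leq\rho|Z|/m$. These two probabilities sum to less than one.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:lower}.}
\begin{proof}
Let $\gamma=(1-\eps)/6$ and $\rho=1+\gamma$. A student with list $x$ ranks the listed colleges first, in order of first appearance. She then ranks the other colleges in a fixed order, and $\emptyset$ last. Apply Lemma \ref{lem:adversary}, and let $(\mu,q')$ be the common outcome on $\prod_iF_i$.

Suppose, toward a contradiction, that $\Delta\leq\gamma m$. Then $|D|$, $k$ and $1$ are all at most $\gamma m$. The colleges in $D$ enroll at most $\gamma n+\eps n<n$ students. Let $i$ be the highest-priority student who is not assigned to a college in $D$.

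Let $Z$ consist of the colleges in $D$, the colleges with $q'_c=0$, and $\mu(i)$ if it is a college. At most $\eps n/q=\eps m$ colleges have $q'_c=0$. Hence $|Z|\leq(\eps+2\gamma)m\leq m$, and
\[
2k+\rho|Z|\leq(\eps+5\gamma)m<m.
\]
By Part 2 of the lemma, some list in $F_i$ omits $\mu(i)$ and contains a college $c\notin Z$. With this list, $c\succ_i\mu(i)$. College $c$ has at least one seat, and every student assigned to it has lower priority than $i$. Thus $(i,c)$ blocks, a contradiction.

It follows that $\Delta>\gamma m$. Note that $k=O_\eps(Tb)$. If $Tb<m$, then $\log k=O_\eps(\log m)$, and so $T^2b\log m\log n=\Omega_\eps(m)$. If $Tb\geq m$, the same conclusion is immediate.
\end{proof}

\paragraph{Proof of Corollary \ref{cor:matching}.}
\begin{proof}
Apply Lemma \ref{lem:adversary} with $m=4n$ and $\rho=2$, where a bidder's neighbors are the items in her list. If $k\geq n$, the bound is trivial, so assume $k<n$.

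Go through the bidders in order and reserve a distinct item for each. Let $Z$ be the set of items reserved so far, so that $2k+2|Z|<m$. By Part 2, we can give the current bidder a list in $F_i$ that contains an item outside $Z$, which we reserve for her. If the protocol pairs her with an item outside $D$, we can also require her list to omit that item.

The reserved items match all bidders. Every output pair that is an edge uses an item in $D$, and $|D|=O(T^2b\log^2n)$.

For the last statement, add $3n$ bidders who are adjacent to all items. The resulting graph is balanced and has a perfect matching. Any perfect matching contains an edge for each of the $n$ original bidders.
\end{proof}

\section{Omitted proofs: the mechanism}

We first show how to arrange the menus. Given a weighted set of student--college pairs, a \textit{block} is a set $I'\times C'$. Its weight is the total weight of the given pairs that it contains.

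\begin{lemma}\label{lem:blocks}
Suppose that the pairs have total weight $\omega\geq\tau>0$. One can find blocks, no two of which share a student or a college, with total weight at least $\sqrt{\omega\tau}/6$. Each block has a single student, or a single college, or weight at most $2\tau$.
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt{\omega\tau}\leq\omega$. If the pairs of some student weigh at least $\lambda$, use her alone, with all colleges.

Otherwise, partition the students greedily into groups of weight between $\lambda$ and $3\lambda$. The number $R$ of groups is at most $\omega/\lambda$. All groups start \textit{active}. Go through the colleges, and give each to the active group on which it has the largest weight. A group becomes inactive once its block weighs more than $\tau$. Stop if no active group remains.

Next, trim the blocks. If a block weighs more than $2\tau$, its last college carries more than $\tau$, and more than half of the block's weight. Keep only that college. The blocks now have the required form.

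If the inactive groups carry at least half of $\omega$, there are at least $\omega/(6\lambda)$ of them. Each has a block of weight more than $\tau$, so the total is at least $\omega\tau/(6\lambda)=\lambda/6$.

Otherwise, the groups that stay active carry more than $\omega/2$. Each college contributed at least a fraction $1/R$ of its weight on these groups. The total is at least $\omega/(2R)\geq\lambda/2$ before trimming, and at least $\lambda/4$ afterward.
\end{proof}

\paragraph{Proof of Lemma \ref{lem:trial}.}
\begin{proof}
Let $W_c$ be the weight of the open pairs of college $c$, and let $\tau=\eta W/m$.

\medskip
\noindent\textit{The procedure.}
In the first round, each student chooses among the colleges attainable at $\ell$. She is tentatively assigned her choice, regardless of capacity. A college is \textit{vacant} when it holds fewer than $q_c$ students. An open pair is \textit{fresh} until it is offered in Step 2 below. As long as the fresh pairs of vacant colleges weigh more than $\eta W$, run the following stage.
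\begin{enumerate}
\item The \textit{window} of a vacant college $c$ consists of its fresh pairs $(i,c)$ such that its fresh pairs with students of higher priority than $i$ weigh less than $\eta W_c$.
\item Apply Lemma \ref{lem:blocks} to the union of the windows. Offer each student in a block the colleges of that block whose windows contain her. She answers with her favorite or $\emptyset$.
\item Using binary search with two-college menus, rank her answer among her initial choice and her earlier answers. This takes at most $\lceil\log m\rceil$ rounds.
\item An answer is \textit{pending} if the student prefers it to her current assignment. While some vacant college is a pending answer of some student, move that student there. This requires no further rounds.
\end{enumerate}
Students only move to options they prefer. Hence an answer that is not pending never becomes pending. At the start and end of every stage, no vacant college is a pending answer.

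When the procedure stops, let $\mu$ be the current assignment. Set $a_c=h_c$ if $c$ is vacant. Otherwise, let $a_c$ be the maximum of $\ell_c$ and the ranks of the students at $c$. A college that ever receives a student in Step 4 stays within capacity from then on. So a college above capacity holds only students of rank at most $\ell_c$. This proves \eqref{eq:clear}, and $(a,\mu)$ is a trial.

\medskip
\noindent\textit{The number of rounds.}
If the fresh pairs of a vacant college $c$ weigh $U_c$, its window weighs at least $\min\{U_c,\eta W_c\}\geq\eta U_c$. Thus the windows have total weight $\omega>\eta^2W\geq\tau$, and Lemma \ref{lem:blocks} applies. Each stage offers fresh pairs of weight at least
\[
\frac{\sqrt{\omega\tau}}{6}\geq\frac{\eta^{3/2}W}{6\sqrt m}.
\]
No pair is offered twice, so there are at most $6\sqrt m\,\eta^{-3/2}$ stages.

\medskip
\noindent\textit{The violated pairs.}
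Let $L$ consist of the open pairs $(i,c)$ with $r_c(i)\leq a_c$ that, at the end, are fresh or were offered in a menu whose answer is still pending. The clearinghouse knows $L$. A pair with $r_c(i)\leq\ell_c$ is not violated, because of the first round. A pair offered in a menu whose answer $o$ is not pending is not violated either, since $\mu(i)\succeq_io\succeq_ic$. Hence $L$ contains every violated pair.

Each $(i,c)\in L$ falls under one of three cases.

First, $c$ is vacant and $(i,c)$ is fresh. By the stopping rule, these pairs weigh at most $\eta W$.

Second, $c$ is not vacant, and either $(i,c)$ is fresh or $c$ is a pending answer of $i$. Since $\ell_c<r_c(i)\leq a_c$, the lowest-priority student $j$ at $c$ has rank $a_c>\ell_c$. So $j$ named $c$ in some stage $s$. Also $j\neq i$, so $i$ has higher priority than $j$ at $c$. College $c$ was vacant at the start of stage $s$, so no earlier answer naming $c$ is pending. It follows that $(i,c)$ was fresh at the start of stage $s$. Because $(j,c)$ was then in the window, all such pairs of $c$ together weigh less than $\eta W_c$. Summing over colleges gives at most $\eta W$.

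Third, $(i,c)$ was offered in a menu whose answer $c'\neq c$ is pending. College $c'$ was vacant at the start of the last stage in which it was offered. So all pending answers naming $c'$ come from that stage, and hence from one block. This block has at least two colleges. It also has at least two students: a sole student would be the only one able to claim the vacancy at $c'$ in that stage, and her answer could not remain pending. The block therefore weighs at most $2\tau$. Summing over $c'$ gives at most $2m\tau=2\eta W$.

Altogether, $L$ weighs at most $4\eta W$.
\end{proof}

\paragraph{Proof of Lemma \ref{lem:median}.}
\begin{proof}
Write the trials as $(a^t,\mu^t)$, with enrollments $z^t$, and let $\avg_t$ denote the average over trials. We begin with a claim that compares the trials with exact demand.

\medskip
\noindent\textit{Claim.}
Let $a$ be a cutoff vector, and let $v$ be the enrollments when each student takes her favorite option attainable at $a$. Fix $\theta\in[0,1]$. Choose $f^t_c\in\{1-\theta,-\theta\}$ so that $f^t_c=1-\theta$ if $a^t_c>a_c$, and $f^t_c=-\theta$ if $a^t_c<a_c$. Ties may be resolved arbitrarily. Then
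\begin{equation}\label{eq:master}
\avg_t\sum_cf^t_c\,(v_c-z^t_c)\leq\beta n.
\end{equation}

\medskip
To prove the claim, put $f^t_\emptyset=0$, and let $o_i$ be the favorite option of $i$ at $a$. The inner sum equals $\sum_i(f^t_{o_i}-f^t_{\mu^t(i)})$. Consider the term of student $i$.

If $\mu^t(i)=o_i$, the term is zero. If $\mu^t(i)\succ_io_i$, then $\mu^t(i)$ is a college attainable at $a^t$ but not at $a$. Its value of $f^t$ is $1-\theta$, the largest possible, so the term is at most zero. If $o_i\succ_i\mu^t(i)$, then $o_i$ is a college. Either $f^t_{o_i}=-\theta$ and the term is at most zero, or $a^t_{o_i}\geq a_{o_i}$. In the latter case, $(i,o_i)$ is violated in trial $t$, and the term is at most one. The pair $(i,o_i)$ does not depend on $t$, so this happens in at most $\beta K$ trials. This proves the claim.

\medskip
\noindent\textit{The trials are close to $y$.}
Let $a$ be the cutoff vector of the equilibrium of $B$, and take $\theta=1/2$. If $y_c>z^t_c$, then $y_c>q_c$ or $z^t_c<q_c$. By \eqref{eq:clear}, $a_c=\ell_c$ or $a^t_c=h_c$. Either way $a^t_c\geq a_c$, so we may choose $f^t_c=1/2$. Symmetrically, if $y_c<z^t_c$, we may choose $f^t_c=-1/2$. With $e_c=\avg_t|y_c-z^t_c|$, inequality \eqref{eq:master} gives
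\begin{equation}\label{eq:close}
\sum_ce_c\leq2\beta n.
\end{equation}

\noindent\textit{The vector $y'$ is close to $y$.}
Write $B'=[\ell',h']$, and let $a'$ be the cutoff vector of its equilibrium. Take $\theta=3/4$ if $B'=[\ell,g]$, and $\theta=1/4$ if $B'=[g,h]$. Since $g$ is a median, in both cases and for every $c$:
\begin{itemize}
\item a fraction at least $\theta+1/4$ of the trials have $a^t_c\geq\ell'_c$;
\item a fraction at most $\theta-1/4$ of the trials have $a^t_c>h'_c$.
\end{itemize}
Apply the claim to $a'$. Resolve the ties of college $c$ as $1-\theta$ if $y'_c>y_c$, and as $-\theta$ otherwise. We show that, for every $c$,
\begin{equation}\label{eq:each}
\avg_tf^t_c\,(y'_c-z^t_c)\geq\tfrac14|y'_c-y_c|-e_c.
\end{equation}
We use repeatedly that
\begin{equation}\label{eq:split}
f^t_c\,(y'_c-z^t_c)\geq f^t_c\,(y'_c-y_c)-|y_c-z^t_c|.
\end{equation}
This already proves \eqref{eq:each} when $y'_c=y_c$.

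Suppose that $y'_c>y_c$. If $y'_c>q_c$, then $a'_c=\ell'_c$. Hence $\avg_tf^t_c\geq1/4$, and averaging \eqref{eq:split} gives \eqref{eq:each}. If $y'_c\leq q_c$, we argue trial by trial. When $f^t_c=1-\theta\geq1/4$, use \eqref{eq:split}. When $f^t_c=-\theta$, we have $a^t_c<a'_c\leq h_c$, so $z^t_c\geq q_c\geq y'_c>y_c$. Then
\[
f^t_c\,(y'_c-z^t_c)\geq0\geq\tfrac14|y'_c-y_c|-|y_c-z^t_c|.
\]

Suppose that $y'_c<y_c$. If $y'_c<q_c$, then $a'_c=h'_c$. Hence $\avg_tf^t_c\leq-1/4$, and averaging \eqref{eq:split} gives \eqref{eq:each}. If $y'_c\geq q_c$, use \eqref{eq:split} when $f^t_c=-\theta\leq-1/4$. When $f^t_c=1-\theta$, we have $a^t_c>a'_c\geq\ell_c$, so $z^t_c\leq q_c\leq y'_c<y_c$. The last display then holds again.

Summing \eqref{eq:each} over colleges and using \eqref{eq:master} and \eqref{eq:close}, we obtain
\[
\tfrac14\|y'-y\|_1\leq\beta n+2\beta n.
\]

\noindent\textit{The error.}
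Replacing $y$ by $y'$ changes the error by at most $12\beta n$. It remains to count the colleges that enter the second sum in its definition, namely those with $h'_c<h_c=n$. For such a college $h'_c=g_c$, so at least half of the trials have $a^t_c<h_c$, and hence $z^t_c\geq q_c$. Thus $(q_c-y_c)^+\leq2e_c$. By \eqref{eq:close}, these colleges add at most $4\beta n$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:upper}.}
\begin{proof}
If $\eta<1/m$, complete elicitation takes $m<1/\eta$ rounds, which is within the stated bound. Assume $\eta\geq1/m$.

Consider Step 1 in a given box. The total weight starts at no more than $nm$, and each trial multiplies it by at most $1+4\eta$. A pair that belongs to $L$ in $s$ trials ends with weight $2^s$. Hence
\[
s\leq\log(nm)+K\log(1+4\eta)\leq S+6\eta K\leq7\eta K.
\]
So Lemma \ref{lem:median} applies with $\beta=7\eta$.

The open pairs of $[\ell,g]$ and $[g,h]$ partition those of $[\ell,h]$. Step 2 therefore at least halves their number. There are initially $nm$ open pairs, so after at most $S$ repetitions the box is a single vector $a$.

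Choose an equilibrium of each box in the sequence. In the first box, a college with $a_c=0$ has no students, so \eqref{eq:clear} rules out enrollment above capacity. A college below capacity is attainable for everyone. This equilibrium thus has error zero and is a stable matching. By the rural hospital theorem \citep{Roth}, every stable matching has the same enrollments, so they are those of DA. The only equilibrium of the last box is the assignment $\mu$ made in the last round. By Lemma \ref{lem:median}, its error is at most
\[
16\beta nS=112\,\eta Sn=\eps n,
\]
and its enrollments differ from those under DA by at most $12\beta nS\leq\eps n$.

By the definition of $q'$, this error equals $\sum_c|q'_c-q_c|$. Every student weakly prefers her assignment to $\emptyset$. If $c\succ_i\mu(i)$, then $r_c(i)>a_c$, so $a_c<n$. College $c$ then has exactly $q'_c$ students, all of higher priority than $i$. Hence no pair blocks, and the outcome is $\eps$-stable.

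The mechanism runs at most $SK$ trials, followed by one last round. By Lemma \ref{lem:trial}, the number of rounds is
\[
O\bigl(S^2\eta^{-5/2}\sqrt m\,\log(2m)\bigr)=O\bigl(\sqrt m\;\eps^{-5/2}\log^{11/2}(2nm)\bigr).
\]
Weights are integers with at most $K+1=O(mS)$ bits. Each move in a trial strictly improves one student's assignment, so a trial has at most $nm$ moves. All computations therefore take polynomial time.
\end{proof}

\end{document}
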